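\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mub}{mub}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\begin{frontmatter}
\title{The Classification of Two-Dimensional Semi-Local Noetherian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which partially ordered sets of dimension at most two, with finitely many nodes of height two, are spectra of Noetherian rings. No assumption is made on their cardinality. Up to the cardinality of the continuum, the known order-theoretic necessary conditions are sufficient. Beyond the continuum, exactly two further conditions appear. One of them reflects a fact that we also prove: a Noetherian domain of dimension at least two with more than continuum many elements has as many prime ideals as elements.
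\end{abstract}
\begin{keyword}
Noetherian spectra
\end{keyword}
\end{frontmatter}

\section{Introduction}

Kaplansky asked which partially ordered sets (posets) are isomorphic to the spectrum of a commutative Noetherian ring; the history of the problem is told in the survey of R.~Wiegand and S.~Wiegand \cite{WW}. Building on work of Heitmann \cite{H77} and of Doering and Lequain \cite{DL}, S.~Wiegand \cite{SW} described the countable spectra of two-dimensional semi-local domains, and a description of all two-dimensional semi-local spectra was proposed in \cite[Conjecture 1.4]{WW}. Colbert \cite{C} collected the order-theoretic necessary conditions in the notion of a \emph{$K$-poset} and realized every \emph{proper} $K$-poset. Recently Li \cite{Li} treated dimension at most one, gave a criterion in the countable case in dimension two, and showed that the conditions originally conjectured in \cite{WW} are not sufficient. In this article we settle the semi-local two-dimensional problem in all cardinalities.

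Write $G(p)$ for the set of nodes $u\ge p$, and $[m/p]$ for the set of nodes whose only strict upper bound is $m$ and whose only strict lower bound is $p$. In a $K$-poset (Definition \ref{Kposet}), the class $[m/p]$ is infinite whenever there is a chain $p<q<m$. In a proper $K$-poset, all these classes must have the cardinality of the whole poset. The problem is therefore to decide how unequal the sizes of the classes can be. The answer changes abruptly at $\cont=2^{\aleph_0}$.

\begin{thm}\label{MT}
Let $U$ be a poset of dimension at most two with finitely many nodes of height two. Then $U$ is the spectrum of a Noetherian ring if and only if $U$ is a $K$-poset and every connected component $V$ of $U$ with $|V|>\cont$ satisfies
\begin{equation}\label{star}\tag{$*$}
|[m/p]|=|G(p)|\quad\text{and}\quad |G(p)|^{\aleph_0}\ge |V|\qquad\text{for every chain $p<q<m$ in $V$.}
\end{equation}
The ring may be taken to be a reduced $\Q$-algebra, and to be a regular unique factorization domain if $U$ has a least node.
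\end{thm}

In particular, every $K$-poset of cardinality at most $\cont$ is a Noetherian spectrum. Proper $K$-posets satisfy \eqref{star}, so the theorem contains the main result of \cite{C}, which our proof does not use.

For an illustration, let $U(\kappa_1,\kappa_2,\lambda)$ have a least node and two maximal nodes $m_1,m_2$. Let it have $\kappa_i$ height one nodes below $m_i$ alone, where $\kappa_i$ is infinite, and $\lambda$ height one nodes below both. This poset is proper only when $\lambda\le\kappa_1=\kappa_2$. By Theorem \ref{MT}, it is a Noetherian spectrum exactly when it is proper or $\kappa_1+\kappa_2+\lambda\le\cont$. Thus $U(\aleph_0,\aleph_0,\cont)$ is a spectrum, and $U(\aleph_0,\aleph_2,0)$ is a spectrum if and only if the continuum hypothesis fails. (Compare the independence result of Kearnes and Oman \cite{KO} on residue fields.) For $\mu=\beth_\omega$, the poset $U(\mu,\mu^+,0)$ is not a spectrum, even though $\mu^+\le\mu^{\aleph_0}$. On the other hand, classes of sizes $\mu$ and $\mu^+$ can lie below the same maximal node if they lie above different minimal nodes.

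The inequality in \eqref{star} comes from the bound $|D|\le|D/M|^{\aleph_0}$ for Noetherian domains \cite{KO}. The equality is more delicate. In section \ref{counting} we show that a height two maximal ideal of a Noetherian domain $D$ contains $|D|$ height one primes as soon as its residue field is uncountable. The lower bound $|D/M|$ was known \cite{C,BGLSZ}, as was the equality $|\Spec D|=|D|$ for complete local rings of dimension at least two \cite{BGLSZ}. Some hypothesis is needed, since Colbert \cite{C2} and Loepp and Michaelsen \cite{LM} have constructed uncountable Noetherian domains of dimension at least two with countable spectra.

For the converse we work between a localization of $k[x,y]$ and its completion along a curve. In section \ref{intersections} we adapt an argument of Valabrega \cite{V} to see that the rings we build there are Noetherian. In section \ref{splitting} we remove unwanted primes from intersections of maximal ideals by splitting them. This strategy is that of \cite{SW,C}, but we carry it out with power series, in the spirit of \cite{H93}, so that the residue fields and certain quotient rings do not grow. In section \ref{adding} we enlarge the classes of a countable spectrum independently of one another, up to size $\cont$. There we combine the approximation device of \cite{LM} with a tree construction of the kind introduced by Mycielski \cite{My}. Section \ref{gluing} glues the resulting domains along curves and points, extending the gluing of maximal ideals in \cite{DL}, and section \ref{proof} completes the proof.

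\section{Basic Definitions and Notation}

Rings are commutative with identity, and $\kappa(P)$ is the residue field at a prime $P$. Two elements of a unique factorization domain (UFD) are \emph{coprime} if they have no common prime factor. A Noetherian domain $D$ has at most $|D|+\aleph_0$ ideals, since they are finitely generated.

For posets we follow \cite{C}. The dimension of $U$ is the supremum of the lengths of its chains, $H_2$ is its set of height two nodes, and $\mub\{u,v\}$ is the set of minimal upper bounds of $u$ and $v$. Connected components are those of the comparability graph.

\begin{defn}[\cite{C}]\label{Kposet}
A poset $U$ of dimension at most two is a \emph{$K$-poset} if
\begin{enumerate}
\item $\min U$ and $H_2$ are finite;
\item $\mub\{p,p'\}$ is finite for distinct $p,p'\in\min U$; and
\item $[m/p]$ is infinite whenever there is a chain $p<q<m$.
\end{enumerate}
\end{defn}

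Besides the basic theory of completions and regular rings, we use the following results.
\begin{enumerate}
\item[(F1)] (Eakin--Nagata \cite[Theorem 3.7]{Mat}.) If a Noetherian ring is a finite module over a subring, then the subring is Noetherian.
\item[(F2)] (Krull--Akizuki \cite[Theorem 11.7]{Mat}.) Let $B$ be a one-dimensional Noetherian domain, $B\subseteq B'\subseteq\Frac B$ a ring, and $J$ a nonzero ideal of $B'$. Then $B'/J$ has finite length over $B$.
\item[(F3)] (\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} and Cohen's structure theorem \cite[\S\S28--29]{Mat}.) Let $(B,M)$ be a Noetherian local ring and $L$ an algebraic closure of $B/M$. There is a faithfully flat, complete Noetherian local $B$-algebra $R'$ with maximal ideal $MR'$ and residue field $L$. There is also a surjection $\mathbb W(L)[[X_1,\dots,X_e]]\to R'$ inducing the identity on $L$. Here $\mathbb W(L)$ is the ring of Witt vectors if $L$ has positive characteristic, and $\mathbb W(L)=L$ otherwise.
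\end{enumerate}

\section{Counting Height One Primes}\label{counting}

We begin with a form of the bound in \cite{KO}.

\begin{lem}\label{theta}
Let $R$ be a Noetherian ring and $V$ a connected component of $\Spec R$. The cardinal $\theta=|\kappa(P)|^{\aleph_0}$ is the same for all $P\in V$, and $|V|\le\theta$.
\end{lem}

\begin{proof}
If $P\subseteq Q$, then $B=(R/P)_Q$ is a Noetherian local domain, and it embeds in $\prod_n B/Q^nB$. Hence $|\kappa(Q)|\le|B|=|\kappa(P)|\le|\kappa(Q)|^{\aleph_0}$, which gives the first assertion. For the second, $V$ is a finite union of sets $G(p)$, and $|G(p)|\le|R/p|+\aleph_0\le\theta$.
\end{proof}

The first part of the next theorem is the familiar count of the members of a pencil, as in \cite{C}. For the second part we show that, once the residue field is uncountable, the ring is covered by $\aleph_1$ subrings, each of which misses some direction in the pencil.

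\begin{thm}\label{count}
Let $D$ be a Noetherian domain, $M$ a maximal ideal of height two, and $M_1,\dots,M_r$ other maximal ideals. Let $\mathcal Q$ be the set of height one primes contained in $M$ and in no $M_j$. Then $|\mathcal Q|\ge|D/M|+\aleph_0$. If $D/M$ is uncountable, then $|\mathcal Q|=|D|$.
\end{thm}

\begin{proof}
Choose a nonzero $g\in M\cap M_1\cap\dots\cap M_r$. Choose $f\in M$ outside every $M_j$ and outside every minimal prime of $gD$. No height one prime contains both $f$ and $g$. For $a\in D$, the element $f+ag$ is nonzero and lies in $M$ and in no $M_j$, so it lies in some $Q_a\in\mathcal Q$. We have $g\notin Q_a$, and therefore
\begin{equation}\label{pencil}
Q_a=Q_b\ \Longrightarrow\ a-b\in Q_a .
\end{equation}
Thus representatives of distinct classes in $D/M$ give distinct primes, and so do the elements $g,g^2,g^3,\dots$. This proves the first assertion.

Now let $D/M$ be uncountable. Apply (F3) to $D_M$ to obtain $R'$ and $L$. Choose a transcendence basis of $D/M$ over its prime field, and distinct members $c_\xi$ ($\xi<\omega_1$) of this basis. Let $L_\xi$ be the algebraic closure in $L$ of the field generated by the basis with $\{c_\zeta:\zeta\ge\xi\}$ removed. The fields $L_\xi$ increase, $c_\xi\notin L_\xi$, and every countable subset of $L$ lies in some $L_\xi$.

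Let $R_\xi\subseteq R'$ be the image of $\mathbb W(L_\xi)[[X_1,\dots,X_e]]$. A power series involves only countably many elements of $L$, so $R'$ is the increasing union of the $R_\xi$. Each $R_\xi$ is a Noetherian local ring, dominated by $R'$, with residue field $L_\xi$. Its maximal ideal is generated by the images of the $X_j$ and of the integer $\operatorname{char}L$. Each of these finitely many generators has a power in $(f,g)R'$, because $(f,g)R'$ is primary to $MR'$. So there is $\xi_0$ such that, for $\xi\ge\xi_0$, the ring $R_\xi$ contains $f$ and $g$, and $(f,g)R_\xi$ is primary to its maximal ideal. In particular $\dim R_\xi\le2$.

Fix $\xi\ge\xi_0$, and lift $c_\xi$ to $\gamma\in D$. We claim that $z\mapsto Q_{\gamma+z}$ is injective on $M\cap R_\xi$. Suppose that $z\ne z'$ give the same prime $Q$. Choose a prime $Q'$ of $R'$ over $Q$, and put $P=Q'\cap R_\xi$. By \eqref{pencil}, $z-z'\in P$. By flatness, $z-z'$ is a nonzerodivisor of $R'$, hence of $R_\xi$, so $P$ is not minimal. It is not maximal either, since $g\notin P$. Hence $B=R_\xi/P$ is a one-dimensional Noetherian local subring of the domain $R'/Q'$.

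The image $t$ of $\gamma+z$ in $R'/Q'$ equals $-f/g$, so $t\in\Frac B$. The residue map $R'/Q'\to L$ sends $B[t]$ onto $L_\xi[c_\xi]$, and it kills the nonzero element $g$ of $B$. By (F2), $L_\xi[c_\xi]$ is finite over $L_\xi$. This is impossible, as $L_\xi$ is algebraically closed and $c_\xi\notin L_\xi$. The claim follows.

Consequently $M$ is a union of $\aleph_1$ sets of cardinality at most $|\mathcal Q|$. Since $\mathcal Q$ is uncountable, $|D|=|M|\le|\mathcal Q|\le|D|$.
\end{proof}

\begin{thm}\label{necessity}
Let $R$ be a Noetherian ring of dimension at most two with finitely many primes of height two. Then $\Spec R$ is a $K$-poset, and each of its components $V$ with $|V|>\cont$ satisfies \eqref{star}.
\end{thm}

\begin{proof}
The ideals $0$ and $p+p'$ have finitely many minimal primes, which gives conditions 1 and 2 of Definition \ref{Kposet}. Given a chain $p<q<m$, apply Theorem \ref{count} to $D=R/p$ and $M=m/p$, with the $M_j$ coming from the other height two primes containing $p$. The set $\mathcal Q$ consists of $[m/p]$ and of finitely many primes that contain a second minimal prime. Thus $|[m/p]|=|\mathcal Q|$ is infinite.

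Suppose the chain lies in a component $V$ with $|V|>\cont$. By Lemma \ref{theta}, $|R/m|^{\aleph_0}>\cont$, so $R/m$ is uncountable. Hence $|[m/p]|=|R/p|\ge|G(p)|\ge|[m/p]|$. Using Lemma \ref{theta} again, $|G(p)|^{\aleph_0}=|R/p|^{\aleph_0}\ge|V|$.
\end{proof}

\section{Regular Rings inside a Completion}\label{intersections}

The following notation is in force through section \ref{adding}.

\begin{notation}\label{setup}
Let $k$ be a field of characteristic zero and $N$ a finite nonempty set of integers. A \emph{type} is a nonempty subset $S\subseteq N$. Put $\varphi_S=\prod_{i\in S}(x-i)$, and let $C_S$ be the localization of $k[x]$ at the complement of $\bigcup_{i\in S}(x-i)$. Fix a finite list of types $S_1,\dots,S_d$, which may be empty or have repetitions, and set
\[
f_j=y-(j+1)\varphi_{S_j},\qquad h=\varphi_N,\qquad f=h^2f_1\cdots f_d .
\]
Let $M_i=(x-i,y)$ for $i\in N$, and let $A$ be the localization of $k[x,y]$ at the complement of $\bigcup_i M_i$. Let $E$ be the $f$-adic completion of $A$, and let $T_i=k[[x-i,y]]$.
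\end{notation}

We have $f\in M_i^2$ for every $i$. So $E$ is a two-dimensional Noetherian ring whose maximal ideals are the $M_iE$, its completions at these ideals are the UFDs $T_i$, and $E$ embeds in $\prod_iT_i$. The polynomial $f_j$ lies in $M_i$ exactly when $i\in S_j$, and $A/f_jA=C_{S_j}$. The ring $A/hA\cong\prod_{i\in N}k[y]_{(y)}$ is a principal ideal ring. Finally, the irreducible polynomial $y-\varphi_S$ does not divide $f$, so these two polynomials are coprime in every $T_i$.

\begin{defn}
A ring $F$ with $k[x,y]\subseteq F\subseteq E$ is \emph{admissible} if it maps injectively to every $T_i$. Its nonzero elements are then nonzerodivisors of $E$, and we put $D(F)=\Frac(F)\cap E$, the intersection being taken in the total quotient ring of $E$.
\end{defn}

The proof of the next lemma follows Valabrega's argument \cite{V} for the local case.

\begin{lem}\label{noetherian}
Let $F$ be admissible and $D=D(F)$. Then $D$ is a semi-local regular domain, hence a UFD. Its maximal ideals are the $M_iD$, and its completion at $M_iD$ is $T_i$. Moreover $D/gD=A/gA$ for every $g\in A$ that divides a power of $f$.
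\end{lem}

\begin{proof}
Clearly $A\subseteq D$, and $gE\cap D=gD$ for every $g\in D$. In particular, an element of $D$ that is a unit of $E$ is a unit of $D$, so $h$ and $f$ lie in the Jacobson radical of $D$. If $g\in A$ divides a power of $f$, then the composite $A/gA\to D/gD\to E/gE$ is bijective and the second map is injective. So both maps are bijective.

Let $P$ be a prime of $D$. If $h\in P$, then $P$ is finitely generated, because $D/hD$ is Noetherian. If $h\notin P$, choose $g\in P$ whose image generates the image of $P$ in the principal ideal ring $D/hD$. Then $P=gD+hP$. Iterating, and using Krull's intersection theorem in $E$, we obtain
\[
P\subseteq D\cap\bigcap_n(gE+h^nE)=D\cap gE=gD .
\]
Thus all primes of $D$ are finitely generated, and $D$ is Noetherian by Cohen's theorem. The statements on maximal ideals and completions follow from $D/f^nD=A/f^nA$, and they imply that $D$ is regular.
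\end{proof}

The \emph{type} of a height one prime $Q$ of $D=D(F)$ is $\{i:Q\subseteq M_iD\}$. By the lemma, the height one primes containing $f$ are the $(x-i)D$, of type $\{i\}$, and the $f_jD$, of type $S_j$. We call the latter \emph{marked}; they satisfy $D/f_jD=C_{S_j}$, whatever $F$ may be. By faithful flatness, every height one prime inside $M_iD$ is the contraction of a height one prime of $T_i$. Conversely, a height one prime of $T_i$ contracts to a prime of height at most one. In particular, coprime elements of $D$ remain coprime in every $T_i$.

\begin{defn}
A \emph{pattern} is a family $\alpha=(\alpha_S)$ of cardinals, indexed by the types, such that every $\alpha_{\{i\}}$ is infinite and $\alpha_S\ge|\{j:S_j=S\}|$ for every $S$. The ring $D(F)$ \emph{realizes} $\alpha$ if it has exactly $\alpha_S$ height one primes of type $S$, for every $S$.
\end{defn}

\section{Splitting Primes}\label{splitting}

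\begin{thm}\label{balanced}
Let $k$ be a purely transcendental extension of $\Q$ of infinite transcendence degree $\mu$, and let $\mu\le\beta\le\mu^{\aleph_0}$. Let $\alpha$ be a pattern with $\alpha_S\le\beta$ for all $S$ and $\alpha_{\{i\}}=\beta$ for all $i$. Then there is an admissible $F$ such that $D(F)$ has cardinality $\beta$ and realizes $\alpha$.
\end{thm}

We first produce a large supply of independent elements of $E$. Write $k=\Q(t_b:b\in\mathcal B)$, where $\mathcal B$ is the set of finite sequences of elements of $\mu$. A \emph{branch} is the set $\eta=\{\eta(0),\eta(1),\dots\}\subseteq\mathcal B$ of initial segments of an infinite sequence. There are $\mu^{\aleph_0}$ branches, and any two have finite intersection. Put
\[
\tau_\eta=\sum_{n\ge0}t_{\eta(n)}f^n\in E .
\]
For $c\in\Q$, let $\sigma_{\eta,n,c}$ be the automorphism of $k$ that sends $t_{\eta(n)}$ to $t_{\eta(n)}+c$ and fixes the other $t_b$. Letting it fix $x$ and $y$, we obtain compatible automorphisms of $A$, $E$ and the $T_i$. They fix $f$ and send $\tau_\eta$ to $\tau_\eta+cf^n$.

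For $\mathcal B'\subseteq\mathcal B$, let $E_{\mathcal B'}$ be the ring $E$ formed over the field $\Q(t_b:b\in\mathcal B')$ instead of $k$. It is a subring of $E$, by faithful flatness of the corresponding extension of the rings $A$. For a set $\Gamma$ of branches, let $E(\Gamma)$ be the union of the rings $E_{\mathcal B'}$, where $\mathcal B'$ runs over the unions of a finite set and finitely many branches from $\Gamma$. This ring contains $k[x,y]$, and it contains $\tau_\eta$ for $\eta\in\Gamma$.

\begin{lem}\label{transcendence}
Let $\eta\notin\Gamma$. Let $\mathfrak a$ be a prime ideal of $T_i$ generated by an element of $E(\Gamma)$, possibly zero. Let $a,b\in E(\Gamma)$ with $bf\notin\mathfrak a$. Then the image of $a+b\tau_\eta$ in $T_i/\mathfrak a$ is transcendental over the image of $E(\Gamma)$.
\end{lem}

\begin{proof}
Suppose $\Phi(a+b\tau_\eta)\in\mathfrak a$, where $\Phi\in E(\Gamma)[Z]$. The elements $a,b$, the generator of $\mathfrak a$ and the coefficients of $\Phi$ lie in one ring $E_{\mathcal B'}$ with $\mathcal B'\cap\eta$ finite. Choose $n$ with $\eta(n)\notin\mathcal B'$. Applying $\sigma_{\eta,n,c}$ gives $\Phi(a+b\tau_\eta+cbf^n)\in\mathfrak a$ for every $c\in\Q$. Thus $\Phi$ has infinitely many roots in the domain $T_i/\mathfrak a$, and it is zero modulo $\mathfrak a$.
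\end{proof}

\begin{lem}\label{separate}
Let $\pi\in E(\Gamma)$ be nonzero in every $T_j$, and let $i\in N$. There is $u\in E(\Gamma)$ that is a unit of $T_j$ for all $j\ne i$ and that lies in every prime of $T_i$ containing $\pi$ but not $f$.
\end{lem}

\begin{proof}
Choose $E'=E_{\mathcal B'}\subseteq E(\Gamma)$ containing $\pi$. Let $\mathcal P$ be the set of primes $P$ of $E'$ with $\pi\in P\subseteq M_iE'$ and $f\notin P$. Such a prime is neither minimal nor maximal, so it has height one, and $\mathcal P$ is finite. For $P\in\mathcal P$, the domain $E'/P$ is $f$-adically complete, and its quotient by $f$ is Artinian. Since idempotents lift, $E'/P$ is local. Hence $P\not\subseteq M_jE'$ for $j\ne i$. By prime avoidance there is an element $u$ of $E'$ in all members of $\mathcal P$ and in no $M_jE'$ with $j\ne i$. A prime of $T_i$ containing $\pi$ but not $f$ contracts to a member of $\mathcal P$, so it contains $u$.
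\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
Choose a set $W$ of cardinality $\beta$, and types $S_w$ for $w\in W$, such that
\[
|\{w\in W:S_w=S\}|+|\{j:S_j=S\}|=\alpha_S\qquad\text{for every }S .
\]
Choose disjoint sets of branches $\Gamma_0,\Gamma_1,\dots$, each of cardinality $\beta$. Assign distinct branches $\eta_w\in\Gamma_0$ to the elements of $W$, and put
\[
z_w=y-\varphi_{S_w}+f\tau_{\eta_w}.
\]
If $i\notin S_w$, then $z_w$ is a unit of $T_i$. If $i\in S_w$, then $z_w$ belongs to a regular system of parameters of $T_i$, so $z_wT_i$ is prime. This prime does not contain $f$, since $f$ and $y-\varphi_{S_w}$ are coprime in $T_i$.

We also have $z_wT_i\cap k[x,y]=0$ for $i\in S_w$. Indeed, an element $g$ of this intersection is fixed by $\sigma_{\eta_w,n,c}$ for some $n$ and all $c$. It is therefore divisible in $T_i$ by all the elements $z_w+cf^{n+1}$ with $c\in\Q$. These are pairwise coprime nonunits, so $g=0$.

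We now construct rings $F_0\subseteq F_1\subseteq\cdots$ of cardinality $\beta$, with $F_r\subseteq E(\Gamma_0\cup\dots\cup\Gamma_r)$, such that:
\begin{enumerate}
\item[(a)] $F_r$ is admissible, and it is a polynomial ring over $k[x,y]$ in the elements adjoined at stages $0,\dots,r$;
\item[(b)] $z_wT_i\cap F_r=z_wF_r$ whenever $w\in W$ and $i\in S_w$.
\end{enumerate}
At stage $0$, let $F_0=k[x,y][z_w:w\in W]$. Given $F_r$, consider the pairs $(\pi,i)$ in which $i\in N$ and $\pi$ is an irreducible element of $F_r$ associated to no $z_w$. Assign distinct branches $\eta\in\Gamma_{r+1}$ to these pairs. For each pair, take $u\in E(\Gamma_0\cup\dots\cup\Gamma_r)$ as in Lemma \ref{separate}, and adjoin the element
\[
z_{r,\pi,i}=u+\pi f\tau_\eta .
\]
The resulting ring is $F_{r+1}$.

To verify (a) and (b), let $\mathfrak a$ be either the zero ideal of some $T_i$, or $z_wT_i$ with $i\in S_w$. It suffices to show that $x,y$ and the adjoined elements, with $z_w$ omitted in the second case, are algebraically independent over $k$ modulo $\mathfrak a$. We have seen this for $x,y$, and we proceed by induction on the stage. Each element in question that is adjoined at the current stage has the form $a+b\tau_\eta$, with $b=f$ or $b=\pi f$. Here $bf\notin\mathfrak a$; in the case $b=\pi f$ this uses (a) and (b) for the preceding stage. Let $\Gamma$ consist of all branches other than $\eta$. Then $E(\Gamma)$ contains $a$, $b$, the generator of $\mathfrak a$, and every other element adjoined at this or an earlier stage. Lemma \ref{transcendence} gives the required independence.

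Put $F=\bigcup_rF_r$ and $D=D(F)$. Then $F$ is a polynomial ring satisfying (a) and (b), and $|D|=\beta$. We determine the height one primes $Q$ of $D$ that do not contain $f$.

Suppose first that $z_w\in Q$, and choose $i$ with $Q\subseteq M_iD$. Then $i\in S_w$, and $Q$ must be the contraction of $z_wT_i$. By (b), $D_Q$ dominates the discrete valuation ring $F_{z_wF}$. The two rings have the same fraction field, so they are equal. Thus there is only one height one prime $Q_w$ containing $z_w$. It equals $z_wT_i\cap D$ for every $i\in S_w$, so it has type $S_w$ and does not contain $f$. Since $Q_w\cap F=z_wF$, the primes $Q_w$ are distinct.

Suppose next that $Q$ contains no $z_w$. As $D\subseteq\Frac F$, the prime $Q\cap F$ is nonzero. So $Q$ contains an irreducible element $\pi$ of some $F_r$, and $\pi$ is associated to no $z_w$. Choose $i$ with $Q\subseteq M_iD$, and a prime of $T_i$ over $Q$. That prime contains $\pi$ but not $f$, so it contains $z_{r,\pi,i}$. Hence $z_{r,\pi,i}\in Q$. But $z_{r,\pi,i}$ is a unit of $T_j$ for $j\ne i$, so $Q$ has type $\{i\}$.

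For $|S|\ge2$, the primes of type $S$ are therefore the marked primes of that type and the $Q_w$ with $S_w=S$. There are $\alpha_S$ of them. The number of primes of type $\{i\}$ is at least $\beta$ and at most $|D|=\beta$.
\end{proof}

\section{Adding Primes below the Continuum}\label{adding}

When $k$ is countable, every pattern bounded by $\cont$ can be realized. Starting from a countable ring, we adjoin elements $z_w$ in such a way that they are the only new primes: every polynomial in the $z_w$ that is not divisible by one of the variables will be a unit multiple of an old element. The next lemma lets us arrange this without making $z_w$ itself a unit multiple of an old element.

\begin{lem}\label{perturb}
Let $B$ be a UFD containing $\Q$, let $g\in B$ be a nonzero nonunit, and let $a_1,\dots,a_r\in B$ be coprime to $g$. Let $\Phi\in B[Z_1,\dots,Z_r]$ be nonzero and divisible by no $Z_j$. Then there are $a_j'\equiv a_j\pmod g$ such that $\Phi(a_1',\dots,a_r')$ is nonzero and coprime to every $a_j'$.
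\end{lem}

\begin{proof}
We choose $a_j'=a_j+c_jg$, with $c_j\in\Q$, successively. We require of $\Phi_j=\Phi(a_1',\dots,a_j',Z_{j+1},\dots,Z_r)$ that
\begin{enumerate}
\item[(i)] it is nonzero, and remains nonzero when any one remaining variable is set to zero; and
\item[(ii)] it is nonzero modulo every prime factor of $a_1'\cdots a_j'$.
\end{enumerate}
These conditions hold for $\Phi_0=\Phi$. Assume them for $\Phi_{j-1}$. The elements $a_j+cg$ with $c\in\Q$ are coprime to $g$, and they are distinct modulo every prime not dividing $g$. A nonzero polynomial over a domain has finitely many roots. So all but finitely many choices of $c_j$ give (i), and give (ii) for the prime factors of $a_1'\cdots a_{j-1}'$.

Let $b$ be a nonzero coefficient of $\Phi_{j-1}|_{Z_j=0}$. Each prime factor of $b$ divides $a_j+cg$ for at most one $c$. Excluding finitely many more values, we may take $a_j'$ coprime to $b$. Modulo a prime factor of $a_j'$ we then have $\Phi_j\equiv\Phi_{j-1}|_{Z_j=0}\not\equiv0$. This completes the induction, and the case $j=r$ is the lemma.
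\end{proof}

\begin{thm}\label{small}
Let $k$ be a purely transcendental extension of $\Q$ of transcendence degree $\aleph_0$, and let $\alpha$ be a pattern with $\alpha_S\le\cont$ for all $S$. Then there is an admissible $F$ such that $D(F)$ has cardinality $\max_S\alpha_S$ and realizes $\alpha$.
\end{thm}

\begin{proof}
By Theorem \ref{balanced}, there is a countable ring $D_0=D(F_0)$ realizing the pattern $(\min\{\alpha_S,\aleph_0\})_S$. It is a UFD, and it embeds in every $T_i$. Enumerate as $\Phi_0,\Phi_1,\dots$ the nonzero polynomials in $D_0[Z_1,Z_2,\dots]$ that are divisible by no variable. The nonzero constants are among them.

A \emph{vertex of level $n$} is a pair $s=(S,\epsilon)$, where $S$ is a type and $\epsilon\in\{0,1\}^n$. For $n>0$, its \emph{parent} is obtained by deleting the last entry of $\epsilon$. We construct nonzero elements $g_n\in D_0$ and, for each vertex $s$ of level $n$, an element $a_s\in D_0$ coprime to $g_n$.

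Start with $g_0=f$ and $a_{(S,\emptyset)}=y-\varphi_S$. Given level $n$, take an indeterminate $Z_s$ for each vertex $s$ of level $n+1$. Let $\Phi$ be the product of all polynomials obtained from one of $\Phi_0,\dots,\Phi_n$ by replacing the variables that occur in it with distinct indeterminates $Z_s$. This finite product is nonzero and divisible by no $Z_s$. By Lemma \ref{perturb}, we can choose each $a_s$ congruent modulo $g_n$ to the element attached to the parent of $s$, in such a way that $\Phi((a_s)_s)$ is nonzero and coprime to every $a_s$. Put
\[
g_{n+1}=f\,g_n\,\Phi((a_s)_s).
\]
Each $a_s$ is coprime to $g_{n+1}$, since it is coprime to $g_n$ and $f$ divides $g_n$. Note that $f^{n+1}$ divides $g_n$, and that every nonzero element of $D_0$ divides some $g_n$.

Let $W$ be a set of pairs $w=(S_w,\epsilon_w)$ with $\epsilon_w\in\{0,1\}^\omega$, having $\alpha_S$ members of type $S$ if $\alpha_S$ is uncountable, and none otherwise. Write $w|n$ for the vertex of level $n$ determined by $w$. The sequence $(a_{w|n})_n$ converges to an element $z_w\in E$. Since ideals of $E$ are closed,
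\begin{equation}\label{approx}
z_w\equiv a_{w|n}\pmod{g_nE}\qquad\text{for all }n.
\end{equation}
Taking $n=0$ shows that $z_w$ is a nonunit of $T_i$ exactly when $i\in S_w$. We record three further properties.

\begin{enumerate}
\item[(a)] \emph{In every $T_i$, the element $z_w$ is coprime to each nonzero $b\in D_0$.} Choose $n$ with $b\mid g_n$. By \eqref{approx}, a common prime factor would divide both $a_{w|n}$ and $g_n$, which are coprime. Taking $b=f$, we see in particular that $z_w$ is nonzero in $T_i$.

\item[(b)] \emph{If $w_1,\dots,w_r$ are distinct and $\Phi_j\in D_0[Z_1,\dots,Z_r]$, then $\Phi_j(z_{w_1},\dots,z_{w_r})$ is a unit of $E$ times a nonzero element of $D_0$.} Choose $n>j$ such that the vertices $w_l|n$ are distinct, and put $b=\Phi_j(a_{w_1|n},\dots,a_{w_r|n})$. By construction $b\ne0$ and $fb$ divides $g_n$. By \eqref{approx}, $\Phi_j(z_{w_1},\dots,z_{w_r})\in b(1+fE)$.

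\item[(c)] \emph{If $w\ne w'$, then $z_w$ and $z_{w'}$ are coprime in every $T_i$.} Apply (b) to $Z_1-Z_2$, and then use (a).
\end{enumerate}

Let $F=D_0[z_w:w\in W]$. Every nonzero polynomial is a monomial times a polynomial divisible by no variable. Hence every nonzero element of $F$ is the product of a unit of $E$, a nonzero element of $D_0$, and a monomial in the $z_w$. In particular $F$ is admissible. Put $D=D(F)$, which has the stated cardinality.

Let $\Pi$ consist of the $z_w$ together with one generator of each height one prime of $D_0$. Every nonzero $b\in D$ can be written as $b=u\prod_{\pi\in\Pi}\pi^{e_\pi}$, with integers $e_\pi$ almost all zero and with $u$ a unit of $E$. Since $u\in\Frac F$, it is a unit of $D$. Each $\pi\in\Pi$ has a prime factor in some $T_i$, and by (a) and (c) that factor divides no other member of $\Pi$. Computing the order of $b$ at this factor shows that $e_\pi$ is nonnegative and uniquely determined by $b$.

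Thus $\Pi$ is a complete set of pairwise nonassociate prime elements of $D$. The type of $\pi D$ is the set of $i$ for which $\pi$ is a nonunit of $T_i$. The old primes therefore keep their types, and $z_wD$ has type $S_w$. So $D$ realizes $\alpha$.
\end{proof}

Theorems \ref{count} and \ref{small} also determine how much smaller than a domain its spectrum can be.

\begin{cor}
If $R$ is a Noetherian domain of dimension at least two and $|R|>\cont$, then $|\Spec R|=|R|$. On the other hand, whenever $\aleph_0\le\kappa\le\lambda\le\cont$, there is a two-dimensional regular local ring $R$ with $|\Spec R|=\kappa$ and $|R|=\lambda$.
\end{cor}

\begin{proof}
For the first assertion, let $P$ be a prime of height two. By Lemma \ref{theta}, $\kappa(P)$ is uncountable, so Theorem \ref{count} applies to $R_P$. For the second, use Theorem \ref{small} with $N=\{1,2\}$, no marked primes, $\alpha_{\{1\}}=\kappa$, $\alpha_{\{2\}}=\lambda$ and $\alpha_N=0$, and localize at $M_1$.
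\end{proof}

\section{Gluing along Curves and Points}\label{gluing}

Let $U$ be a $K$-poset with $H_2=\{m_1,\dots,m_\ell\}$, and let $k$ be a field of characteristic zero.

\begin{notation}
Let $\Sigma$ consist of $H_2$ and of the height one nodes that dominate at least two minimal nodes. By Definition \ref{Kposet} it is finite, and every node above a member of $\Sigma$ is in $\Sigma$. Let $\Sigma'$ be the set of members of $\Sigma$ that are not maximal in $U$. For $q\in\Sigma'$, put $S(q)=\{i:q<m_i\}$ and $C_q=C_{S(q)}$, as in Notation \ref{setup}. For $i\in S(q)$, let $\varepsilon_i:C_q\to k$ be evaluation at $x=i$. For $m\in\Sigma\setminus\Sigma'$, put $C_m=k$.
\end{notation}

\begin{thm}\label{glue}
Suppose that for each $p\in\min U$ we are given a Noetherian domain $D_p$ containing $k$, an isomorphism $u\mapsto u_p$ from $G(p)$ onto $\Spec D_p$, and, for each $s\in\Sigma\cap G(p)$, a surjective ring homomorphism $\theta_{p,s}:D_p\to C_s$ with kernel $s_p$. Assume that, whenever $p<q<m_i$ and $q\in\Sigma'$, the map $\theta_{p,q}$ is $k$-linear and $\theta_{p,m_i}=\varepsilon_i\circ\theta_{p,q}$. Then
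\[
R=\Big\{(a_p)\in\prod_{p\in\min U}D_p:\ \theta_{p,s}(a_p)=\theta_{p',s}(a_{p'})\text{ whenever }s\in\Sigma\text{ and }p,p'<s\Big\}
\]
is a reduced Noetherian $\Q$-algebra with $\Spec R\cong U$.
\end{thm}

\begin{proof}
Clearly $R$ is a reduced $\Q$-algebra. Put $\widetilde R=\prod_pD_p$. For $r=(a_p)\in R$ and $s\in\Sigma$, write $r(s)$ for the common value of the $\theta_{p,s}(a_p)$. Let $I_p$ be the intersection of the $s_p$ for $s\in\Sigma\cap G(p)$, with $I_p=D_p$ if there are none. Then $I=\prod_pI_p$ is an ideal of $\widetilde R$ contained in $R$.

\textbf{Step 1: values on curves.} For $q\in\Sigma'$, let $J_q$ be the Jacobson radical of the semi-local principal ideal domain $C_q$. Let $p<q$. The intersection of the ideals $s_p$, over those $s\in\Sigma\cap G(p)$ with $s\not\ge q$, is not contained in $q_p$. Its image in $C_q$ is therefore a nonzero ideal, and so contains $J_q^e$ for some $e\ge1$. Fix one $e$ that works for all pairs $p<q$. Since each $\varepsilon_i$ kills $J_q$, we obtain:
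\begin{itemize}
\item[($\dagger$)] for $\gamma\in J_q^e$ there is $a\in D_p$ with $\theta_{p,q}(a)=\gamma$ and with $\theta_{p,s}(a)=0$ for all other $s\in\Sigma\cap G(p)$.
\end{itemize}
Use such an element for each $p<q$, and use $0$ for the other $p$. This gives $r\in R$ with $r(q)=\gamma$ and $r(s)=0$ for all $s\ne q$.

\textbf{Step 2: values at points.} Let $m\in\Sigma\setminus\Sigma'$ and $c\in k$. We find $r\in R$ with $r(m)=c$ and $r(m')=0$ for all other $m'\in\Sigma\setminus\Sigma'$. For each $q\in\Sigma'$, choose $\gamma_q\in C_q$ such that, for $i\in S(q)$, it is congruent modulo $(x-i)^e$ to $c$ if $m_i=m$, and to $0$ otherwise.

For each $p$, use the Chinese remainder theorem to choose $a_p\in D_p$ as follows. It lies in $(m'_p)^e$ for all $m'\in(\Sigma\setminus\Sigma')\cap G(p)$ other than $m$. If $p<m$, it is also congruent modulo $(m_p)^e$ to a preimage of $c$ under $\theta_{p,m}$. When some $q\in\Sigma'$ satisfies $p<q<m$, we take this preimage to be the constant $c$, as our hypothesis permits.

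Now $\theta_{p,q}(a_p)-\gamma_q\in J_q^e$ whenever $p<q\in\Sigma'$. By ($\dagger$), we may correct $a_p$ so that $\theta_{p,q}(a_p)=\gamma_q$ for all such $q$, without changing its values at maximal nodes. Then $r=(a_p)$ is as required.

\textbf{Step 3: $R$ is Noetherian.} Regard $C_s$ as an $R$-module through $r\mapsto r(s)$. If $s$ is maximal, this module is simple, by Step 2. If $q\in\Sigma'$, the image of $R$ in $C_q$ contains $J_q^e$, by Step 1. The $R$-module $C_q/J_q^e$ has a finite filtration whose factors are among the simple modules $C_{m_i}$ with $i\in S(q)$. So $C_q$ is finite over the image of $R$, and that image is Noetherian by (F1). Thus every $C_s$ is a Noetherian $R$-module.

The $R$-module $\widetilde R/I$ embeds in a finite product of modules $C_s$, so it is finitely generated. Since $I\subseteq R$, the ring $\widetilde R$ is finite over $R$, and $R$ is Noetherian by (F1).

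\textbf{Step 4: the spectrum.} The primes of $\widetilde R$ correspond to the pairs $(p,u)$ with $p\in\min U$ and $p\le u$. The prime $(p,u)$ contains $I$ exactly when $u\in\Sigma$, and it then contracts to $\{r\in R:r(u)=0\}$, independently of $p$. A node outside $\Sigma$ lies above only one minimal node. Contraction thus defines an order-preserving map $\psi:U\to\Spec R$, which is onto by lying over.

Since $I$ is a common ideal of $R$ and $\widetilde R$, contraction is a bijection between their sets of primes not containing $I$. Hence $\psi$ is injective on $U\setminus\Sigma$, and $\psi(U\setminus\Sigma)$ is disjoint from $\psi(\Sigma)$. Steps 1 and 2 show that $\psi$ is injective on $\Sigma$. So $\psi$ is bijective.

Finally, suppose $\psi(u)\subseteq\psi(v)$, and choose a minimal node $p\le u$. By going up, some prime $(p,v')$ with $v'\ge u$ lies over $\psi(v)$. Then $v'=v$ by injectivity, so $u\le v$.
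\end{proof}

\section{Proof of Main Result}\label{proof}

The necessity of the conditions in Theorem \ref{MT} is Theorem \ref{necessity}. For sufficiency, note that a $K$-poset has finitely many components, each of them a $K$-poset, and that a product of rings realizes a disjoint union. We may therefore assume that $U$ is connected, and that either $|U|\le\cont$ or $U$ satisfies \eqref{star}.

If $|U|\le\cont$, let $\mu=\aleph_0$. Otherwise let $\mu$ be the least of the cardinals $|G(p)|$ with $\dim G(p)=2$, or let $\mu=|U|$ if there is no such $p$. In every case $\mu$ is infinite and $|U|\le\mu^{\aleph_0}$. Let $k$ be purely transcendental over $\Q$ of transcendence degree $\mu$, and note that $k(x)\cong k$ as fields. We keep the notation of section \ref{gluing} and construct the data required by Theorem \ref{glue}.

Fix $p\in\min U$, and put $\beta_p=\max\{\mu,|G(p)|\}$, so that $\mu\le\beta_p\le\mu^{\aleph_0}$. Let
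\[
N'=\{i:\ p<q<m_i\text{ for some }q\},\qquad N=N'\cup\{0\},
\]
and let $Y$ be the set of maximal nodes of $G(p)$ that have height one in $G(p)$. The auxiliary index $0$ will account for $Y$. For a nonempty $S\subseteq N'$, let $U_S$ be the set of nodes $u>p$ whose set of strict upper bounds is $\{m_i:i\in S\}$. Then $G(p)$ is the disjoint union of $\{p\}$, the sets $U_S$, the set $\{m_i:i\in N'\}$, and $Y$.

In the list of Notation \ref{setup}, include one copy of $S(q)$ for each $q\in\Sigma'\cap G(p)$, and one copy of $\{0\}$ for each $s\in\Sigma\cap Y$. Put $\alpha_S=|U_S|$ for nonempty $S\subseteq N'$, put $\alpha_{\{0\}}=\beta_p$, and put $\alpha_S=0$ for the remaining types. For $i\in N'$ we have $[m_i/p]\subseteq U_{\{i\}}$, so $\alpha$ is a pattern.

If $|U|\le\cont$, then all $\alpha_S$ are at most $\cont$, and Theorem \ref{small} applies. Otherwise \eqref{star} gives $\alpha_{\{i\}}=|G(p)|=\beta_p$ for $i\in N'$, and Theorem \ref{balanced} applies with $\beta=\beta_p$. In either case we obtain a regular UFD $D=D(F)$ realizing $\alpha$.

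Choose bijections from the sets $U_S$ onto the sets of primes of type $S$, and an injection from $Y$ into the set of primes of type $\{0\}$ other than $xD$. We may choose them so that each node of $\Sigma'\cap G(p)$ and of $\Sigma\cap Y$ goes to its own marked prime. Let $D_p$ be obtained from $D$ by inverting a generator of each prime of type $\{0\}$ outside the image of $Y$. Since $x$ is inverted, $M_0$ does not survive. None of the inverted elements lies in $M_iD$ for $i\in N'$. Hence our choices, together with $p\mapsto0$ and $m_i\mapsto M_iD_p$ for $i\in N'$, define an isomorphism $G(p)\cong\Spec D_p$.

For $i\in N'$, let $\theta_{p,m_i}:D_p\to k$ be the residue map at $M_iD_p$, which is $k$-linear. For $q\in\Sigma'\cap G(p)$, Lemma \ref{noetherian} identifies the quotient of $D$ by the corresponding marked prime with $C_q$, as a $k[x]$-algebra. The inverted elements are already units in this quotient, so we obtain a $k$-linear surjection $\theta_{p,q}:D_p\to C_q$ with kernel $q_p$. It satisfies $\varepsilon_i\circ\theta_{p,q}=\theta_{p,m_i}$ for $i\in S(q)$.

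Finally, for $s\in\Sigma\cap Y$, the field $D_p/s_p$ is $\Frac C_{\{0\}}=k(x)$. Let $\theta_{p,s}$ be the residue map followed by any field isomorphism $k(x)\cong k$. No compatibility is required of this map, since no node lies strictly between $p$ and $s$.

Theorem \ref{glue} now provides a reduced Noetherian $\Q$-algebra $R$ with $\Spec R\cong U$. If $U$ has a least node $p$, then $R=D_p$ is a localization of $D$, and so it is a regular UFD. This completes the proof of Theorem \ref{MT}. \qed

\end{document}
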